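\documentclass{amsart}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[A short proof of the resultant criterion]
      {A short proof of the Howe--Lauter resultant criterion
       for curves over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Howe and Lauter attached to two abelian varieties over a finite field
an invariant $s$, defined by resultants.  They proved that the product
of the varieties is not isogenous to a Jacobian when $s=1$, and that
when $s=2$ any curve with such a Jacobian is a double cover.  Their
proof combines a lemma on finite group schemes with the strong form of
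Torelli's theorem.  We give a short proof that assumes neither.
B\'ezout's identity yields an involution of the Jacobian directly, and
a correspondence of least degree that induces this involution, up to
sign, turns out to be the graph of an involution of the curve.
\end{abstract}

\maketitle

\section{Introduction}
\label{S-intro}

One way to improve the Weil--Serre bound for curves of a given genus
over $\F_q$ is to list the isogeny classes that could contain the
Jacobian of a curve with many points, and then to rule them out one at
a time.  Howe and Lauter~\cite{HL} obtained many new bounds in this
way, chiefly by means of the following criterion.

Let $A_1$ and $A_2$ be abelian varieties over $\F_q$, and write $F$ and
$V$ for Frobenius and Verschiebung on $A_1\times A_2$.  Each
$\alpha\in\Z[F,V]$ has a minimal polynomial $m_1\in\Z[x]$ on $A_1$ and
a minimal polynomial $m_2\in\Z[x]$ on $A_2$.  Call their resultant
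$r(\alpha)$, and let $s(A_1,A_2)$ be the greatest common divisor of all
the integers $r(\alpha)$.

\begin{thm}[Howe--Lauter {\cite[Thm.~1]{HL}}]
\label{T-main}
Assume that $A_1$ and $A_2$ are nonzero.
\begin{itemize}
\item[(a)] When $s(A_1,A_2)=1$, the product $A_1\times A_2$ is not
isogenous to the Jacobian of any curve over $\F_q$.
\item[(b)] When $s(A_1,A_2)=2$, every curve $C$ over $\F_q$ with
$\Jac C$ isogenous to $A_1\times A_2$ admits a map of degree~$2$,
defined over $\F_q$, onto a curve $D$ with $\Jac D$ isogenous to $A_1$
or to $A_2$.
\end{itemize}
\end{thm}

Part (a) goes back to Serre~\cite[Thm.~2.4.1]{Serre}.  The proof
in~\cite{HL} presents $\Jac C$ as the quotient of a product by a finite
group scheme, bounds the exponent of that group scheme, and pulls the
polarization back to the product.  For part (b) it then descends an
involution of the product to $\Jac C$ and invokes Torelli's theorem.
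The later treatments in~\cite[\S2]{HL2} and~\cite[Thm.~4.5]{Howe} take
the same route.  We will stay inside the endomorphism ring of $\Jac C$,
where the involution can simply be written down.  What remains is the
statement for which the earlier proofs quote Torelli's theorem.

\begin{prop}
\label{P-auto}
Let $C$ be a curve of genus $g\ge2$ over an algebraically closed field,
let $J$ be its Jacobian, and let $\dagger$ be the Rosati involution.
\begin{itemize}
\item[(a)] If $u\in\End J$ satisfies $u^\dagger u=1$, then $u$ or $-u$
is equal to $\sigma_*$ for an automorphism $\sigma$ of $C$.
\item[(b)] An automorphism $\sigma$ of $C$ is determined by $\sigma_*$.
\end{itemize}
\end{prop}

We prove this too, in about a page, by an argument that treats all
characteristics alike and has no hyperelliptic case.  The closest
earlier argument is Martens's proof of Torelli's
theorem~\cite{Martens}, which is reproduced in~\cite[\S13]{Milne}.
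From it we borrow the idea of placing a translate of $\pm u(C)$ in the
locus $W_d$ of effective classes with $d$ minimal, as well as
implication~\eqref{EQ-cancel} below.  Martens goes on to decompose the
intersections of $W_d$ with certain translates of the theta divisor,
and to follow the divisors that these translates cut on the curve,
using Riemann's theorem on their degree and class.  We replace all of
this with a statement about sets of points, Lemma~\ref{L-two}.  It
shows that a minimal correspondence has disjoint fibres, and the
equation $u^\dagger u=1$ then says that the product of its two degrees
is~$1$.  We also have no need of Poincar\'e's formula or Riemann's
singularity theorem, used in Collino's proof~\cite{Collino}, or of the
Fourier--Mukai transform, used by Beilinson and Polishchuk~\cite{BP}.

Several other ingredients are due to earlier authors.  The use of the
irreducibility of the theta divisor in Theorem~\ref{T-main}(a) is
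Serre's.  The involution in Theorem~\ref{T-main}(b) and the passage to
the quotient curve come from~\cite{HL}.  The B\'ezout computation
appears in~\cite[Lem.~2.10]{HL2}, where it serves to bound the exponent
of a group scheme.  The case $n=g-1$ of Lemma~\ref{L-two} is a form of
the classical trisecant inclusion, which originates in Weil's
work~\cite{Weil} on Torelli's theorem.

In Section~\ref{S-main} we deduce Theorem~\ref{T-main} from
Proposition~\ref{P-auto}; a reader who is content to quote Torelli's
theorem needs only that section.  In Section~\ref{S-auto} we prove the
proposition.

\subsubsection*{Notation}
Curves are smooth, projective, and geometrically irreducible.  Let $C$
be a curve of genus $g\ge2$ with Jacobian $J$.  Over the algebraic
closure of the base field we choose a point $o$ of $C$ and regard $C$
as a subvariety of $J$ via $y\mapsto[y-o]$.  The set $W_n$ of sums of
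$n$ points of $C$ is closed and irreducible, with $W_0=\{0\}$ and
$W_g=J$.  We put $\Theta=W_{g-1}$.  A divisor class is {\em effective}
if it contains an effective divisor.  Along with the Riemann--Roch
theorem we use three textbook facts; see~\cite[\S6]{Milne}
and~\cite[\S\S8, 16, 20, 21]{Mumford}.

\begin{itemize}
\item[(F1)] The prime divisor $\Theta$ is ample and induces the
canonical principal polarization $\lambda\colon J\to\widehat J$, which
is defined over the base field.  Consequently no nonzero translation
preserves $\Theta$, and every effective divisor that induces $\lambda$
is a translate of $\Theta$.
\item[(F2)] For $f\in\End J$ the line bundle $f^*\calO(\Theta)$ induces
$\lambda f^\dagger f$, where
$f^\dagger=\lambda^{-1}\widehat f\lambda$.  If $f$ is a nonzero element
of $(\End J)\otimes\Q$, then $f^\dagger f\ne0$.
\item[(F3)] Let $Z$ be an effective divisor on $C\times C$ that
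contains no fibre of either projection, and let $Z(y)$ and $Z^t(x)$ be
its restrictions to $\{y\}\times C$ and to $C\times\{x\}$.  Extended
linearly, $y\mapsto Z(y)$ induces an endomorphism $f$ of $J$, and
$x\mapsto Z^t(x)$ induces $f^\dagger$.
\end{itemize}

\noindent
(For prime $Z$ the two maps in (F3) are $p_{2*}p_1^*$ and
$p_{1*}p_2^*$, where the $p_i$ are the projections from the
normalization of $Z$.  So (F3) is the usual duality between pullback
and pushforward of divisor classes.)

\section{Proof of Theorem~{\rm\ref{T-main}}}
\label{S-main}

In this section we take Proposition~\ref{P-auto} for granted.

\begin{proof}[Proof of Theorem~{\rm\ref{T-main}}]
Suppose that $s=s(A_1,A_2)$ is $1$ or $2$ and that $J=\Jac C$ is
isogenous to $A_1\times A_2$, so that $g\ge2$.  An isogeny identifies
the rational endomorphism algebras of these two varieties, and it
respects $F$ and $V$.  Thus $\Z[F,V]$ is a central subring of $\End J$,
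and the projection onto $A_1$ is an idempotent $e\neq0,1$ of
$(\End J)\otimes\Q$.

Given $\alpha\in\Z[F,V]$, write the resultant as
$r(\alpha)=b_1m_1+b_2m_2$ with $b_1,b_2\in\Z[x]$.  The element
$(b_2m_2)(\alpha)$ of $\Z[F,V]$ acts as $r(\alpha)$ on $A_1$ and as $0$
on $A_2$, so it equals $r(\alpha)e$.  Since $s$ is an integer
combination of the $r(\alpha)$, we conclude that
\begin{equation}
\label{EQ-integral}
e\text{ is central}\qquad\text{and}\qquad se\in\End J.
\end{equation}
The element $f=e(1-e^\dagger)$ therefore satisfies
$f^\dagger f=(1-e)e^\dagger e(1-e^\dagger)=0$.  By (F2) we have $f=0$,
so $e=ee^\dagger$ and hence $e^\dagger=e$.

Suppose $s=1$.  Then $e_1=e$ and $e_2=1-e$ are nonzero endomorphisms
of~$J$.  Over $\overline{\F}_q$, choose a translate $\Theta'$ of
$\Theta$ that misses $0$.  Each $e_i^*\Theta'$ is an effective divisor,
and it is nonzero because the ample divisor $\Theta'$ meets $e_iJ$.  By
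(F2), the sum of these two divisors induces
$\lambda(e_1^\dagger e_1+e_2^\dagger e_2)=\lambda$.  By (F1) the sum is
a translate of the prime divisor $\Theta$, which is absurd.  This
proves~(a).

Suppose $s=2$.  Then $u=2e-1$ lies in $\End J$, and
$u^\dagger u=u^2=1$.  Proposition~\ref{P-auto}(a) gives an automorphism
$\sigma$ of $C$ over $\overline{\F}_q$ with $\sigma_*=\pm u$.  Since
$\sigma_*$ is Galois-invariant and has order~$2$,
Proposition~\ref{P-auto}(b) shows that $\sigma$ is defined over $\F_q$
and has order~$2$.  Let $\pi\colon C\to D$ be the quotient by $\sigma$.
We have $\pi_*\pi^*=2$, so $\pi_*$ is surjective and $\pi^*$ has finite
kernel.  Hence $\Jac D$ is isogenous to the image of
$\pi^*\pi_*=1+\sigma_*$.  This endomorphism is $2e$ or $2(1-e)$, so its
image is isogenous to $A_1$ or to $A_2$.  This proves~(b).
\end{proof}

The hypothesis on $s$ entered only through~\eqref{EQ-integral}, so the
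proof also gives the refinement~\cite[Thm.~2.2]{HL2}, in which $s$ is
replaced by the gluing exponent $n$.  Indeed, if $n$ is finite then the
$A_i$ have no common isogeny factor, so $e$ is central.  If $B_i$ is
the image of $A_i$ in $J$, then by its definition $n$ kills the kernel
of $B_1\times B_2\to J$, so $ne\in\End J$.

\section{A correspondence of least degree}
\label{S-auto}

In this section we prove Proposition~\ref{P-auto}.  The base field is
now algebraically closed.  The key point is the following lemma.

\begin{lem}
\label{L-two}
Let $u$ be an automorphism of $J$ that takes $\Theta$ to a translate of
$\Theta$, let $Y=u(C)$, and let $0\le n\le g-1$.  Suppose $b\in J$, and
suppose $P$ and $Q$ are distinct points of $Y$ such that $b+P$ and
$b+Q$ lie in $W_n$.  Then
$$b+Y\subseteq W_n\qquad\text{or}\qquad b+P+Q-Y\subseteq W_n.$$
\end{lem}

\begin{proof}
First take $n=g-1$ and $u=1$.  Let $L$ be the divisor class $b+(g-2)o$.
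By hypothesis there are effective divisors $D_P$ in the class $L+P$ and
$D_Q$ in the class $L+Q$.  If $L$ is effective, then so is $L+y$ for
every $y\in C$, and this is the first alternative.  If $L$ is not
effective, then $P$ does not occur in $D_P$, so $D_P+Q$ and $D_Q+P$ are
distinct members of $|L+P+Q|$.  This linear system therefore has a
member through every $y\in C$, and this is the second alternative.

Applying $u$, we obtain the same statement for $Y$ and $u(\Theta)$.  A
translation of $u(\Theta)$ can be absorbed into $b$, so the lemma holds
for $n=g-1$ and every $u$.

Now let $n$ be arbitrary, and put $W=W_{g-1-n}$.  For each $w\in W$ the
points $w+b+P$ and $w+b+Q$ lie in $\Theta$.  By the case just proved,
$W$ is the union of the two closed sets
$$\{w\in W: w+b+Y\subseteq\Theta\}\quad\text{and}\quad
  \{w\in W: w+b+P+Q-Y\subseteq\Theta\}.$$
As $W$ is irreducible, it is equal to one of them.  It remains only to
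see that for $c\in J$,
\begin{equation}
\label{EQ-cancel}
c+W\subseteq\Theta\quad\Longrightarrow\quad c\in W_n.
\end{equation}
Let $K$ be the canonical class.  If a class $M$ of degree less than
$g-1$ is not effective, then Riemann--Roch shows that $|K-M|$ is
nonempty, and that $M+x$ is still not effective when $x$ is not a base
point of $|K-M|$.  If $c\notin W_n$, we start from $M=c+no$ and add
$g-1-n$ points in this way.  Their sum is a point $w\in W$ with
$c+w\notin\Theta$.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{P-auto}}]
Suppose $u^\dagger u=1$.  Then $u$ is an automorphism of $J$, and by
(F2) and (F1) it takes $\Theta$ to a translate of $\Theta$.  The same
holds for $-u$.  Let $d$ be the least integer such that $W_d$ contains
a translate of $u(C)$ or of $-u(C)$; thus $1\le d\le g$.  Changing the
sign of $u$ if necessary, we may assume that $a+u(C)\subseteq W_d$ for
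some $a\in J$.

The morphism $C\to\Pic^d C$ that sends $y$ to $a+u(y)+do$ is given by a
line bundle $\calL$ on $C\times C$.  This bundle has a nonzero section
on each fibre $\{y\}\times C$, so by semicontinuity it has one on the
generic fibre.  Let $Z$ be the closure in $C\times C$ of the divisor of
such a section.  Then $Z$ contains no fibre $\{y\}\times C$, and
$\calO(Z)$ differs from $\calL$ by an integer combination of these
fibres.  So for every $y$ the effective divisor $Z(y)$ has degree $d$,
and its sum in $J$ is $a+u(y)$.  Nor does $Z$ contain a fibre
$C\times\{x\}$, for then $a-x+u(C)$ would lie in $W_{d-1}$.  Thus (F3)
applies to $Z$, and $Z$ induces $u$.

If $y_1\ne y_2$, then $Z(y_1)$ and $Z(y_2)$ have no point in common.
For if $x$ were a common point, then $a-x+u(y_1)$ and $a-x+u(y_2)$
would both lie in $W_{d-1}$.  Lemma~\ref{L-two} would then place a
translate of $u(C)$ or of $-u(C)$ in $W_{d-1}$, contrary to the choice
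of $d$.

It follows that for every point $x$ of $Z(y)$ the divisor $Z^t(x)$ is
supported at $y$ alone.  So $Z^t(x)=d'y$, where $d'$ is the degree of
$Z$ over the second factor, and
$$Z^t(Z(y))=dd'\,y\qquad\text{for every $y\in C$.}$$
By (F3) we get $dd'=u^\dagger u=1$, and so $d=1$.  This means that
$a+u(C)=C$.  The map $y\mapsto a+u(y)$ is then an automorphism $\sigma$
of $C$ with $\sigma_*=u$, which proves~(a).

For (b) it is enough to show that $\sigma_*=1$ implies $\sigma=1$.  If
$\sigma_*=1$, then $\sigma(y)=y+\sigma(o)$ in $J$ for all $y\in C$.
Translation by $\sigma(o)$ therefore preserves $C$, and so it preserves
$\Theta=C+W_{g-2}$.  By (F1) we have $\sigma(o)=0$, and $\sigma$ is the
identity.
\end{proof}

\end{document}
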